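\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[K-contact and not Sasakian, far from the G-K bound]{K-contact simply connected $5$-manifolds with no Sasakian structure, far from the Geiges--Koll\'ar bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bt(M)$ be the largest number of different powers of one prime that occur as orders of cyclic summands of $H_2(M,\ZZ)$. A simply connected K-contact $5$-manifold has $\bt(M)\leq b_2(M)+1$, and the published obstructions to Sasakian structures work only when equality holds. We construct simply connected K-contact $5$-manifolds with no Sasakian structure and with $\bt(M)=O(b_2/\log b_2)$. Hence no linear strengthening of the Geiges--Koll\'ar condition is sufficient for a Sasakian structure, even among K-contact manifolds. We also give examples whose torsion is a $p$-group, for every prime $p$. The proof has two parts: (a) a configuration of braided symplectic surfaces in a blown-up K3 surface; (b) bounds for curves of small degree on an algebraic surface, which do not require the curves to span the homology.
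\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Much of what is known about the topology of compact K\"ahler manifolds has been sharpened by comparing them with symplectic manifolds, since the comparison isolates the effect of integrability. In odd dimensions the same role is played by Sasakian and K-contact manifolds. The geography problem, as set out by Boyer and Galicki \cite[Chapters 7 and 10]{BG}, asks which closed manifolds carry each of the two structures.

Let us recall the definitions. Take a contact form $\eta$ on $M$, with Reeb field $\xi$, and a complex structure $J$ on $\ker\eta$ compatible with $d\eta$. Put $J\xi=0$ and $g=d\eta(\cdot,J\cdot)+\eta\otimes\eta$. The pair $(\eta,J)$ is \emph{K-contact} if $\xi$ is a Killing field of $g$. It is \emph{Sasakian} if, in addition, the induced almost complex structure on the cone $M\times\RR_+$ is integrable. A closed manifold with either structure has one for which the Reeb flow is a circle action \cite{Ruk,BG}. Then $M$ is a Seifert bundle over a cyclic orbifold, which is symplectic in the first case and K\"ahler in the second. The structure is \emph{semi-regular} if the space underlying this orbifold is a manifold.

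A closed simply connected $5$-manifold is called a \emph{Smale--Barden manifold}. Write
\begin{equation}\label{eqn:H2}
 H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{p,i}(\ZZ/p^i)^{c(p^i)},
\end{equation}
where $p$ runs over the primes, and set
$$
 t(p)=\#\{i\,|\,c(p^i)>0\},\qquad \bt(M)=\max_p t(p).
$$
By \cite{Smale,Barden}, $M$ is determined by (\ref{eqn:H2}) and the Barden invariant $i(M)$. We only meet the values $i(M)=0$, which means that $M$ is spin, and $i(M)=\infty$, which means that $w_2(M)$ is non-zero but vanishes on the torsion. In both cases all the $c(p^i)$ are even. A K-contact Smale--Barden manifold satisfies the \emph{Geiges--Koll\'ar condition} \cite[Corollary 10.2.11]{BG}:
$$
 i(M)\in\{0,\infty\},\qquad \bt(M)\leq k+1,\qquad t(2)\leq k\ \text{ if } i(M)=\infty .
$$
Boyer and Galicki asked whether this condition implies that $M$ is Sasakian \cite[Question 10.2.1]{BG}, and whether a K-contact structure does \cite[Open Problem 10.2.1]{BG}.

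Both answers are negative. Koll\'ar \cite{K2} found counterexamples to the first with $k=0$ and $\bt=1$. Mu\~noz, Rojo and Tralle \cite{MRT} gave a K-contact manifold with $H_1=0$, $k=35$, $\bt=36$ and no semi-regular Sasakian structure. Ca\~nas, Mu\~noz, Rojo and Viruel \cite{CMRV} gave a simply connected one, with $k=11$ and $\bt=12$. Finally Mu\~noz \cite{Mu2} answered the second question by an example with $k=2$, $\bt=3$ and torsion at a large number of primes; see also \cite{MR}. In the positive direction, Mu\~noz and Tralle \cite{MT} proved that the condition is sufficient when $\bt=1$ and $k\geq1$, and proposed to study the difference between the two geometries in terms of $\bt$.

All the above counterexamples have $\bt(M)=k+1$. This equality forces the isotropy curves belonging to one prime to be an orthogonal basis of the rational homology of the base, and the proofs start from that fact. It is thus natural to wonder whether the difference between K-contact and Sasakian manifolds is a boundary effect, which disappears once $k$ exceeds $\bt(M)$ by a constant, or by a constant factor. Our main result is that it is not.

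\begin{theorem}\label{thm:main}
For every sufficiently large $k$ there are a spin and a non-spin Smale--Barden manifold $M$ with
$$
 b_2(M)=k,\qquad \bt(M)\leq \frac{1500\,k}{\log_2 k},
$$
which admit a K-contact structure and admit no Sasakian structure.
\end{theorem}

In particular, there are no constants $\epsilon>0$ and $C$ such that every K-contact Smale--Barden manifold with $\bt(M)\leq\epsilon\, b_2(M)-C$ is Sasakian.

The torsion of the manifolds in \cite{MRT,CMRV} is a $p$-group, and only semi-regular structures are excluded there. Our method excludes all Sasakian structures with a single prime.

\begin{theorem}\label{thm:oneprime}
Let $p$ be a prime, $t\geq10^{20}$ an even integer, and $t+23\leq k\leq t+t/200$. The two Smale--Barden manifolds with $i(M)\in\{0,\infty\}$ and
$$
 H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{i=1}^{t/2}(\ZZ/p^i)^{4}\oplus\bigoplus_{i=t/2+1}^{t}(\ZZ/p^i)^{8}
$$
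are K-contact and not Sasakian.
\end{theorem}

We have not tried to optimize the constants. We do not know whether $\bt(M)$ can be kept bounded in Theorem \ref{thm:main}.

On the K-contact side we use an operation with no holomorphic counterpart. Near a smooth fiber $F$ of a genus $2$ fibration there are connected symplectic surfaces in the class $m[F]$, of genus $m+1$, for every $m\geq1$. This is the braiding construction of Fintushel and Stern \cite{FS}, used in higher genus in \cite{PPV}. It gives the following statement, which is all that we need.

\begin{theorem}\label{thm:K}
Let $M$ be a Smale--Barden manifold with $i(M)\in\{0,\infty\}$ such that no $c(p^i)$ equals $2$. Let $\nu\geq1$ be the number of primes with $t(p)>0$. If $k\geq\bt(M)+2\nu+21$, then $M$ admits a semi-regular K-contact structure.
\end{theorem}

On the Sasakian side we prove two lower bounds for the second Betti number. They make no assumption on the remaining torsion or on the singularities of the base.

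\begin{theorem}\label{thm:S}
Let $M$ be a closed Sasakian $5$-manifold with $H_1(M,\ZZ)=0$ and second homology (\ref{eqn:H2}). Let $t$ be an even integer.
\begin{enumerate}
\item Suppose that $t\geq10^{20}$ and that, for some prime $p$, each of the equalities $c(p^i)=4$ and $c(p^i)=8$ holds for at least $t/2$ exponents $i$. Then $k>t+t/200$.
\item Suppose that $n\geq66$, $t\geq2^{6n}$, and that $p_0,\ldots,p_n$ are primes such that:
 \begin{itemize}
 \item each of the equalities $c(p_0^i)=4$ and $c(p_0^i)=2^{n+1}$ holds for at least $t/2$ exponents $i$;
 \item for $1\leq j\leq n$, the equality $c(p_j^i)=2^{j+1}$ holds for at least $t$ exponents $i$.
 \end{itemize}
Then $k>nt/200$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:oneprime} follows at once from Theorems \ref{thm:K} and \ref{thm:S}(1). To deduce Theorem \ref{thm:main}, let $n=\lfloor\frac17\log_2k\rfloor$ and let $t$ be the least even integer with $t\geq200k/n$. For large $k$ we have
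$$
 n\geq66,\qquad 2^{6n}\leq t\leq \frac{1500\,k}{\log_2k},\qquad t+2n+23\leq k .
$$
Take distinct primes $p_0,\ldots,p_n$. Let $M$ have $b_2(M)=k$, $i(M)\in\{0,\infty\}$, and exactly the torsion listed in Theorem \ref{thm:S}(2), with $t$ exponents for each prime. Then $\bt(M)=t$ and $\nu=n+1$. So $M$ is K-contact by Theorem \ref{thm:K}, and it is not Sasakian because $k\leq nt/200$.

Theorem \ref{thm:S} rests on the following result. We write $q$, $p_g$, $\rho$ and $e$ for the irregularity, geometric genus, Picard number and topological Euler characteristic of a surface. The genus $g(C)$ of an irreducible curve is always that of its normalization.

\begin{theorem}\label{thm:small}
Let $S$ be a smooth complex projective surface with $q=0$, let $d\geq1$, and let $P$ be a nef $\QQ$-divisor with $P^2>9d^3$. Let $\cC$ be a finite set of irreducible curves of positive genus with $P\cdot C\leq d$ and $C^2\geq-d$ for all $C\in\cC$. Then there is $h\geq1$ such that
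$$
 h/2<g(C)\leq h
$$
for all $C\in\cC$, with at most $5e(S)$ exceptions.
\end{theorem}

We apply it twice to smooth birational models of the base. First, $P$ is an adjoint divisor built from the isotropy curves of $p_0$. Since these have genera of two different sizes, we find that $p_g$ is at least proportional to $t$. This makes the canonical class of the minimal model large enough to serve as $P$. That choice does not depend on the prime, so the second application counts the curves of $p_1,\ldots,p_n$ all together.

Several ideas come from earlier work. The use of many primes to force many curves, and of the orbifold Bogomolov--Miyaoka--Yau inequality, goes back to \cite{K2,Mu2}. The adjoint system of an isotropy curve is used in \cite{MRT,CMRV}. Controlling curves of low degree on a surface of high degree by the Hodge index theorem is familiar for K3 surfaces \cite{Deg,RS}. The trace bound for the rank of a Gram matrix is a standard combinatorial tool, see \cite{Alon}.

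Theorem \ref{thm:K} is proved in Sections \ref{sec:2} and \ref{sec:3}, Theorem \ref{thm:small} in Section \ref{sec:4}, and Theorem \ref{thm:S} in Sections \ref{sec:5} and \ref{sec:6}.

\section{A configuration of symplectic surfaces in a blown-up K3 surface}\label{sec:2}

For each prime we need $t$ disjoint surfaces which are independent in homology. To keep $b_2$ small, the same $t$ exceptional spheres will provide the independence for all the primes.

\begin{proposition}\label{prop:config}
Let $\nu,t\geq1$ and $b\geq t+2\nu+22$, and take integers $g_{ji}\geq2$ for $1\leq j\leq\nu$, $1\leq i\leq t$. There is a closed, simply connected, non-spin symplectic $4$-manifold $X$ with $b_2(X)=b$, containing connected symplectic surfaces $\Sigma_{ji}$ of genus $g_{ji}$ and spheres $E_1,\ldots,E_t$, such that:
\begin{enumerate}
\item The $\Sigma_{ji}$ meet transversely and positively, with no triple points, and $\Sigma_{ji}\cap\Sigma_{ji'}=\emptyset$ for $i\neq i'$.
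\item For every $j$, the sphere $E_i$ meets $\Sigma_{ji}$ transversely and positively at one point, and it misses $\Sigma_{ji'}$ for $i'\neq i$.
\item These $\nu$ points lie in a coordinate ball $U_i\subset\CC^2$ which meets $E_i$ in a disc. The surfaces cut out on $U_i$ an arrangement of $\nu$ affine complex lines in general position, all of whose double points lie near the center of $U_i$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{The genus $2$ fibrations}
Let $B\subset\CP^2$ be a smooth sextic. The double cover of $\CP^2$ branched along $B$ is a K3 surface. Choose distinct points $o_1,\ldots,o_\nu\notin B$ and blow up their $2\nu$ preimages. We get a simply connected K\"ahler surface $X_0$ with $b_2=22+2\nu$. The lines through $o_j$ define a genus $2$ fibration $f_j:X_0\to\CP^1$.

Choose points $z_1,\ldots,z_t\in B$ one after another, and let $\ell_{ji}$ be the line through $o_j$ and $z_i$. By avoiding finitely many points of $B$ at each step, we arrange that the lines $\ell_{ji}$ are distinct and transverse to $B$, that $o_{j'}\notin\ell_{ji}$ for $j'\neq j$, and that $\ell_{ji}\cap\ell_{j'i'}\cap B=\emptyset$ for $i\neq i'$.

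Let $y_i\in X_0$ be the point over $z_i$, and let $F_{ji}$ be the fiber of $f_j$ over $\ell_{ji}$. These fibers are smooth. They meet transversely, except that $F_{1i},\ldots,F_{\nu i}$ are tangent at $y_i$. More precisely, take local coordinates $(x,y)$ at $z_i$ with $B=\{x=0\}$, and put $x=\zeta^2$ on the double cover. Then $F_{ji}$ is given near $y_i$ by
\begin{equation}\label{eqn:tangent}
 y=\lambda_j\zeta^2+O(\zeta^4),
\end{equation}
where $\lambda_1,\ldots,\lambda_\nu$ are distinct.

\subsection{Braiding the fibers}
Fix $j,i$, and put $F=F_{ji}$ and $m=g_{ji}-1$. Take a small disc $\Delta\subset\CP^1$ with a coordinate $w$ centered at $f_j(F)$, and a smooth trivialization $f_j^{-1}(\Delta)\cong F\times\Delta$ over $\Delta$ which is the identity on $F$. Choose a smooth map $\varphi:F\to S^1$ which is surjective on fundamental groups and equals $1$ near $y_i$. For small $\epsilon>0$ let
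$$
 \Sigma'_{ji}=\{(a,w)\in F\times\Delta\,|\,(w+\epsilon)^m=\epsilon^m\varphi(a)\}.
$$
This is a connected unramified cover of $F$ of degree $m$, so it has genus $m+1=g_{ji}$.

As $\epsilon\to0$, the sheets of $\Sigma'_{ji}$ converge to $F_{ji}$ in the $C^1$ topology. So for small $\epsilon$ these surfaces are symplectic, and those with the same $j$ are disjoint. Outside fixed small neighbourhoods of the points $y_i$, they meet transversely and positively. Inside the neighbourhood of $y_i$, the surface $\Sigma'_{ji}$ consists of pieces of $m$ fibers of $f_j$. In particular it is holomorphic there, and its only sheet through $y_i$ is (\ref{eqn:tangent}).

\subsection{Blowing up}
Blow up $y_1,\ldots,y_t$, and also $b-t-2\nu-22$ points away from the surfaces. Call the result $X$, and let $E_i$ be the exceptional curve over $y_i$. We take a K\"ahler form on $X$ which agrees with that of $X_0$ outside very small balls around the centers. Then the proper transforms of the $\Sigma'_{ji}$ are symplectic. The manifold $X$ is simply connected, and it is not spin since $E_1^2=-1$.

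In the chart $y=\zeta\tau$ of the blow-up we have $E_i=\{\zeta=0\}$, and (\ref{eqn:tangent}) becomes $\tau=\lambda_j\zeta+O(\zeta^3)$. So the $\nu$ surfaces meet $E_i$ only at the origin of this chart, transversely and with distinct tangents. By $C^1$-small changes supported near that point, we first replace these branches by their tangent lines, and then by the lines $\tau=\lambda_j\zeta+\epsilon_j$ with general and very small $\epsilon_j$. This gives (2) and (3).

Elsewhere, every intersection of two surfaces is either transverse and positive, or an intersection of holomorphic branches. A further $C^1$-small perturbation outside the $U_i$, holomorphic near the intersections of the second kind, leaves only positive transverse double points. The resulting surfaces $\Sigma_{ji}$ are still symplectic. This proves Proposition \ref{prop:config}. \qed

\section{The K-contact $5$-manifold and its invariants}\label{sec:3}

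We collect the facts that we need about semi-regular Seifert bundles.

\begin{proposition}[{\cite[Propositions 7 and 14, Theorems 16 and 21]{MRT}, \cite[Corollary 37]{K2}, \cite[Section 2]{MT}}]\label{prop:seifert}
Let $X$ be a closed simply connected symplectic $4$-manifold. Let $\Sigma_\alpha$ be connected symplectic surfaces of genus $g_\alpha$, meeting at positive transverse double points. Let $m_\alpha>1$ be integers, coprime whenever the corresponding surfaces meet, and put $\mu=\lcm(m_\alpha)$. Then $X$ underlies a symplectic orbifold with isotropy $m_\alpha$ along $\Sigma_\alpha$. For every $\beta\in H^2(X,\ZZ)$ there is a Seifert bundle $\pi:N\to X$ over this orbifold with Chern class $v/\mu$, where
$$
 v=\mu\beta+\sum\frac{\mu}{m_\alpha}[\Sigma_\alpha].
$$
If $v$ is the class of an orbifold symplectic form, then $N$ has a semi-regular K-contact structure. If $v$ is primitive and $H^2(X,\ZZ)\to\bigoplus H^2(\Sigma_\alpha,\ZZ/m_\alpha)$ is onto, then:
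\begin{enumerate}
\item $H_1(N,\ZZ)=0$ and $H_2(N,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus(\ZZ/m_\alpha)^{2g_\alpha}$.
\item $w_2(N)=\pi^*\big(w_2(X)+\beta+\sum[\Sigma_\alpha]\big)$.
\item The kernel of $\pi^*$ on $H^2(X,\ZZ/2)$ is spanned by $v$ if $\mu$ is odd, and by the $[\Sigma_\alpha]$ with $m_\alpha$ even if $\mu$ is even.
\end{enumerate}
\end{proposition}

Let $M$ be as in Theorem \ref{thm:K}. Put $t=\bt(M)$, and let $p_1,\ldots,p_\nu$ be the primes with $t(p)>0$. For $i\leq t(p_j)$, let $m_{ji}$ be the $i$-th power of $p_j$ that occurs in (\ref{eqn:H2}), and put $g_{ji}=c(m_{ji})/2\geq2$. For $t(p_j)<i\leq t$ put $m_{ji}=1$ and $g_{ji}=2$. Take $X$ from Proposition \ref{prop:config} with $b=k+1$, and give $\Sigma_{ji}$ the multiplicity $m_{ji}$. The isotropy surfaces $\Sigma_\alpha$ are those with $m_{ji}>1$. Surfaces which meet belong to different primes, so Proposition \ref{prop:seifert} applies.

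\subsection{The fundamental group}

\begin{lemma}\label{lem:pi1}
We have $\pi_1^{\orb}(X)=1$, and $H^2(X,\ZZ)\to\bigoplus H^2(\Sigma_{ji},\ZZ/m_{ji})$ is onto.
\end{lemma}

\begin{proof}
The group $\pi_1^{\orb}(X)$ is the quotient of $\pi_1(X-\bigcup\Sigma_{ji})$ by the relations $\gamma_{ji}^{m_{ji}}=1$, where $\gamma_{ji}$ is a meridian of $\Sigma_{ji}$. Since $X$ is simply connected and the surfaces are connected, it is normally generated by one meridian for each surface.

Fix $i$, and take for $\gamma_{1i},\ldots,\gamma_{\nu i}$ standard loops around the punctures of the disc $E_i\cap U_i$. They commute, because by Zariski's theorem the complement of the lines in $U_i$ has abelian fundamental group. Their product is trivial, because it bounds the disc $E_i-U_i$. Their orders in $\pi_1^{\orb}(X)$ are pairwise coprime, so each of them is trivial. This proves the first claim.

The class $[E_i]$ maps to $(1,\ldots,1)\in\bigoplus_j\ZZ/m_{ji}$, which generates this group, and to zero in the other summands. This proves the second claim.
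\end{proof}

\subsection{The Chern class and the second Stiefel--Whitney class}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Choose $x\in H^2(X,\ZZ/2)$ as follows. If $M$ is spin, take $x=0$. If $M$ is not spin and $\mu$ is odd, take $x\neq0,w_2(X)$. If $M$ is not spin and $\mu$ is even, take $x$ outside the span of the $[\Sigma_\alpha]$ with $m_\alpha$ even; there are at most $t<b_2(X)$ of these. Take an integral class
$$
 \beta_0\equiv w_2(X)+\sum[\Sigma_\alpha]+x \pmod 2,
$$
and let $v_0$ be the corresponding class $v$.

No prime factor of $2\mu$ divides $v_0$. Indeed, modulo $p_j$ the class $v_0$ is a non-zero multiple of the class $[\Sigma_{ji}]$ with the largest $m_{ji}$, and $\Sigma_{ji}\cdot E_i=1$. If $\mu$ is odd, then $v_0\equiv w_2(X)+x\not\equiv0 \pmod 2$.

The classes of orbifold symplectic forms make up a non-empty open cone in $H^2(X,\RR)$. Take a primitive integral class $z$ in this cone, not proportional to $v_0$. Put $\beta=\beta_0+2Lz$ with $L\in\ZZ$, so that $v=v_0+2\mu Lz$. A prime $\ell$ which divides $v$ does not divide $2\mu$, and it divides $v\wedge z=v_0\wedge z\neq0$. This leaves finitely many primes, and each of them divides $v$ for at most one residue of $L$ modulo $\ell$. So there are arbitrarily large $L$ for which $v$ is primitive. For large $L$, the class $v$ also lies in the cone.

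By Proposition \ref{prop:seifert} and Lemma \ref{lem:pi1}, the corresponding Seifert bundle $N$ is K-contact, $H_1(N,\ZZ)=0$ and $H_2(N,\ZZ)\cong H_2(M,\ZZ)$. The exact sequence $\ZZ\to\pi_1(N)\to\pi_1^{\orb}(X)$ of \cite[Theorem 4.3.18]{BG} shows that $\pi_1(N)$ is cyclic, hence trivial.

Finally, $w_2(N)=\pi^*x$. By our choice of $x$ and Proposition \ref{prop:seifert}(3), it vanishes exactly when $M$ is spin. Since $N$ is K-contact, $i(N)\in\{0,\infty\}$. So $i(N)=i(M)$, and $N$ is diffeomorphic to $M$.
\end{proof}

\section{Curves of small degree on an algebraic surface}\label{sec:4}

In this section $S$, $P$, $d$ and $\cC$ are as in Theorem \ref{thm:small}. We use the Hodge index theorem in the form
\begin{equation}\label{eqn:hodge}
 P^2\,Z^2\leq(P\cdot Z)^2\qquad\text{for every $\RR$-divisor $Z$.}
\end{equation}
Since $P^2>d^2$, no curve of $\cC$ has positive self-intersection. We treat the negative curves and the curves of square zero separately.

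\begin{lemma}\label{lem:negative}
At most $3\rho(S)$ curves of $\cC$ have negative self-intersection.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_N$ be these curves. Put $n_i=-C_i^2$ and $a_{ij}=C_i\cdot C_j$ for $i\neq j$. Thus $1\leq n_i\leq d$, and the $a_{ij}$ are non-negative integers. We claim that for every $i$,
\begin{equation}\label{eqn:star}
 \sigma_i:=\sum_{j\neq i}\frac{a_{ij}^2}{n_j}<2n_i .
\end{equation}
If not, then $\theta=2n_i/\sigma_i$ lies in $(0,1]$. Consider
$$
 Z=C_i+\theta\sum_{j\neq i}\frac{a_{ij}}{n_j}\,C_j .
$$
Distinct curves intersect non-negatively, so
$$
 Z^2\geq-n_i+2\theta\sigma_i-\theta^2\sigma_i\geq-n_i+\theta\sigma_i=n_i .
$$
Since $a_{ij}\leq a_{ij}^2$, we also have $0\leq P\cdot Z\leq d(1+\theta\sigma_i)\leq3dn_i$. Now (\ref{eqn:hodge}) gives $P^2\leq9d^2n_i\leq9d^3$, contrary to the hypothesis. This proves (\ref{eqn:star}).

Let $Q$ be the real symmetric matrix with entries $-C_i\cdot C_j/\sqrt{n_in_j}$. Its rank is at most $\rho(S)$, its trace is $N$, and
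$$
 \tr (Q^2)=N+\sum_i\frac{\sigma_i}{n_i}\leq3N .
$$
The Cauchy--Schwarz inequality for the non-zero eigenvalues of $Q$ gives
$$
 N^2=(\tr Q)^2\leq\rank(Q)\,\tr(Q^2)\leq3N\rho(S). \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:zero}
There is $h\geq1$ such that all but at most $e(S)+8$ of the curves $C\in\cC$ with $C^2=0$ satisfy $h/2<g(C)\leq h$.
\end{lemma}

\begin{proof}
We may assume that there are at least two such curves. Any two of them, $C$ and $C'$, are disjoint, since otherwise (\ref{eqn:hodge}) for $Z=C+C'$ would give $P^2\leq2d^2$. By the Hodge index theorem they are numerically proportional. As $q=0$, suitable positive multiples of $C$ and $C'$ are linearly equivalent, and they span a pencil without base points. Its Stein factorization is a fibration with connected fibers, whose base is $\CP^1$ because $q=0$. Let $h$ be the genus of the general fiber.

Every $C\in\cC$ with $C^2=0$ lies in a fiber. By Zariski's lemma that fiber is $mC$ for some $m\geq1$. If $p_a$ is the arithmetic genus of $C$, adjunction gives $2h-2=m(2p_a-2)$. Hence
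$$
 1\leq g(C)\leq p_a\leq h .
$$
A singular point of $C$ with $r$ branches has $\delta$-invariant at least $r-1$. Therefore
$$
 e(C)\geq2-2g(C)-(p_a-g(C))\geq(2-2h)+(h-g(C)).
$$
On the other hand, summing over the fibers $F_y$,
$$
 e(S)=2(2-2h)+\sum_{y\in\CP^1}\big(e(F_y)-(2-2h)\big),
$$
and every term of the sum is non-negative \cite[Section III.11]{BPV}. So
$$
 \sum_{C\in\cC,\ C^2=0}\big(h-g(C)\big)\leq e(S)+4h-4 .
$$
Suppose that $N\geq1$ of these curves have $g(C)\leq h/2$. Then $h\geq2$ and $Nh/2\leq e(S)+4h$. It follows that $N\leq e(S)+8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Since $q=0$, we have $1\leq\rho(S)\leq e(S)-2$. By the two lemmas, the number of exceptions is at most $3\rho(S)+e(S)+8\leq4e(S)+2\leq5e(S)$.
\end{proof}

\section{Disjoint curves and the geometric genus}\label{sec:5}

We now produce surfaces $S$ and divisors $P$ to which Theorem \ref{thm:small} applies. A $\QQ$-divisor is \emph{$\QQ$-effective} if some positive multiple is linearly equivalent to an effective divisor. The volume of a $\QQ$-divisor $L$ on a surface is $\vol(L)=\limsup 2h^0(mL)/m^2$. It is homogeneous of degree $2$, and it equals $L^2$ if $L$ is nef. It does not decrease when we add a $\QQ$-effective divisor. It does not change if we pull back by a birational morphism and add an effective exceptional divisor.

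Throughout the section, $Y$ is a smooth projective surface with $q=0$, and $D=D_1+\ldots+D_s$ is a sum of $s\geq4$ disjoint smooth irreducible curves of genera $g_i\geq1$. We put
$$
 V=\vol(K_Y+D).
$$
Since $H^1(K_Y)=0$, the adjunction sequence gives $h^0(K_Y+D_i)=p_g+g_i>0$. Averaging over $i$, we find that
\begin{equation}\label{eqn:eff}
 K_Y+\tfrac1sD\quad\text{is $\QQ$-effective.}
\end{equation}

\subsection{Adjoint models}

\begin{lemma}\label{lem:model}
There are numbers $\delta_i\geq0$ with $\sum\delta_i\leq4V$ and with the following property. Let $a\in[0,\frac12]$ be a rational number such that $K_Y+aD$ is $\QQ$-effective. Then there is a birational morphism $Y\to S$ to a smooth surface, mapping each $D_i$ birationally to a curve $C_i$, such that:
\begin{enumerate}
\item $P=K_S+a\sum C_i$ is nef.
\item $P\cdot C_i\leq2\delta_i$ and $C_i^2\geq-2\delta_i$.
\item $e(S)\leq12(1+p_g)+20aV$.
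\item If $a\geq2/s$ and at least $u$ of the $g_i$ are greater than $1$, then $P^2\geq a^2(u-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a general remark. On a smooth surface, let $C$ be a reduced curve whose components have positive genus, and suppose that $K+aC$ is $\QQ$-effective, with $0\leq a\leq1$. Let $E$ be an irreducible curve with $(K+aC)\cdot E<0$. Then $E^2<0$. If $E$ were a component of $C$, we would have
$$
 (K+aC)\cdot E\geq K\cdot E+E^2\geq0 .
$$
So it is not a component. Hence $K\cdot E<0$, and $E$ is a $(-1)$-curve. After contracting it, $K+aC$ is the pull-back of the corresponding divisor plus a positive multiple of $E$. Repeating this, we reach a smooth surface on which $K+aC$ is nef, and the volume has not changed.

Apply this to $(Y,D)$ with coefficient $\frac12$. Each contracted curve has $D\cdot E\leq1$, so the curves stay smooth and disjoint. We get a surface $Y_1$, on which we keep the notation $D_i$, such that $P_1=K_{Y_1}+\frac12D$ is nef and $P_1^2\leq V$. Put
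\begin{equation}\label{eqn:delta}
 \delta_i=P_1\cdot D_i=2g_i-2-\tfrac12D_i^2 .
\end{equation}
Here and below, intersections with $D_i$ are computed on $Y_1$. Thus $\delta_i\geq0$ and $D_i^2\geq-2\delta_i$. By (\ref{eqn:eff}),
\begin{equation}\label{eqn:P1}
 P_1^2=P_1\cdot\big(K_{Y_1}+\tfrac1sD\big)+\big(\tfrac12-\tfrac1s\big)P_1\cdot D\geq\tfrac14\sum\delta_i .
\end{equation}
So $\sum\delta_i\leq4V$.

Now apply the remark to $(Y_1,D)$ with coefficient $a$. We get $f:Y_1\to S$ satisfying (1), and $K_{Y_1}+aD=f^*P+R$ with $R$ effective and exceptional. Since $R\cdot D_i\geq0$,
$$
 P\cdot C_i\leq(K_{Y_1}+aD)\cdot D_i=\delta_i-\big(\tfrac12-a\big)D_i^2\leq2\delta_i .
$$
Also $C_i^2\geq D_i^2\geq-2\delta_i$. This proves (2).

Put $C=\sum C_i$. Using (2), $P^2\geq0$ and $C^2\geq\sum C_i^2$, we get
$$
 K_S^2=P^2-2a\,P\cdot C+a^2C^2\geq-(4a+2a^2)\sum\delta_i\geq-20aV .
$$
Noether's formula $e(S)=12(1+p_g)-K_S^2$ gives (3).

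If $a\geq2/s$, then
$$
 K_{Y_1}+aD-aP_1=(1-a)\big(K_{Y_1}+\tfrac1sD\big)+\big(\tfrac a2-\tfrac{1-a}s\big)D
$$
is $\QQ$-effective. Hence $P^2=\vol(K_{Y_1}+aD)\geq a^2P_1^2$. At most one of the disjoint curves $D_i$ has positive self-intersection, so (\ref{eqn:delta}) gives $\sum\delta_i\geq2(u-1)$. Together with (\ref{eqn:P1}), this proves (4).
\end{proof}

\subsection{Curves with genera of two sizes}

Many disjoint curves of the same genus put no constraint on $p_g$, since they can be fibers of a fibration on a rational surface. This changes when the genera are mixed.

\begin{proposition}\label{prop:pg}
Suppose that $s=2u$, that $u$ of the curves $D_i$ have genus $1$ or $2$, and that the other $u$ have genus at least $4$. Let $\Lambda$ be a positive integer with $V\leq\Lambda u$ and $u\geq10^{12}\Lambda^5$. Then $p_g(Y)\geq u/100$.
\end{proposition}

\begin{proof}
Put $a=1/(1000\Lambda)$ and $d=32\Lambda$. Then $a\geq2/s$, so Lemma \ref{lem:model} applies by (\ref{eqn:eff}). It gives
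$$
 P^2\geq\frac{u-1}{2\cdot10^6\Lambda^2}>9\cdot32^3\Lambda^3=9d^3 .
$$
Let $\cC$ be the set of the curves $C_i$ with $\delta_i\leq16\Lambda$. It satisfies the hypotheses of Theorem \ref{thm:small}. Since $\sum\delta_i\leq4\Lambda u$, at most $u/4$ curves have been left out. So $\cC$ contains at least $3u/4$ curves of genus at most $2$, and at least $3u/4$ of genus at least $4$.

An interval $(h/2,h]$ cannot contain both a number $\leq2$ and a number $\geq4$. So one of these two groups consists of exceptions, and $5e(S)\geq3u/4$. By Lemma \ref{lem:model}(3),
$$
 \frac{3u}{20}\leq e(S)\leq12(1+p_g)+\frac{u}{50}.
$$
Hence $p_g\geq13u/1200-1\geq u/100$.
\end{proof}

\section{Non-existence of Sasakian structures}\label{sec:6}

\subsection{The base of the Seifert bundle}

Let $M$ be a closed Sasakian $5$-manifold with $H_1(M,\ZZ)=0$ and $b_2(M)=k$. We use the following description.

\begin{proposition}[{\cite{Ruk}, \cite[Chapter 7]{BG}, \cite{K1}, \cite[Theorem 36]{Mu1}}]\label{prop:base}
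The manifold $M$ is a Seifert bundle over a projective surface $X$ with cyclic quotient singularities, with $b_1(X)=0$ and $b_2(X)=k+1$. The isotropy curves $D_\alpha$ are smooth, and each is locally the image of a coordinate axis in a chart $\CC^2/\ZZ_r$ with diagonal action. Let $m_\alpha$ be their multiplicities and $g_\alpha$ their genera. Then:
\begin{enumerate}
\item Two curves which meet have coprime multiplicities.
\item The map $H^2(X,\ZZ)\to\bigoplus H^2(D_\alpha,\ZZ/m_\alpha)$ is onto.
\item $H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus(\ZZ/m_\alpha)^{2g_\alpha}$.
\end{enumerate}
\end{proposition}

For $i\geq1$, say that $D_\alpha$ \emph{belongs to $p^i$} if $g_\alpha>0$ and $p^i$ is the exact power of $p$ dividing $m_\alpha$. In that case we also say that it belongs to $p$. By (3), the genera of the curves belonging to $p^i$ add up to $c(p^i)/2$. Several curves may belong to the same $p^i$, and one curve may belong to several primes.

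The curves belonging to a prime $p$ are disjoint by (1). By (2), their classes are linearly independent modulo $p$, hence over $\QQ$. So
\begin{equation}\label{eqn:count}
 \#\{\text{curves belonging to }p\}\leq\rho(X)\leq k+1 .
\end{equation}

Let $Y\to X$ be the minimal resolution. The singularities are rational, so $q(Y)=0$ and $b_2(X)-\rho(X)=b_2(Y)-\rho(Y)$. Writing $p_g=p_g(Y)$, we get
\begin{equation}\label{eqn:pg}
 \rho(X)+2p_g\leq k+1 .
\end{equation}
We have no bound for $b_2(Y)$. The next lemma takes its place.

\begin{lemma}\label{lem:BMY}
Let $D=D_1+\ldots+D_s$, $s\geq1$, be a sum of distinct curves belonging to one prime, of genera $g_i$. Let $\tilde D\subset Y$ be its proper transform. Then
$$
 \vol(K_Y+\tilde D)\leq3(k+3)+6\sum(g_i-1).
$$
\end{lemma}

\begin{proof}
Pushing forward sections gives $\vol(K_Y+\tilde D)\leq\vol(K_X+D)$. It also shows that $K_X+D$ is $\QQ$-effective, since $h^0(K_Y+\tilde D_1)>0$. By the local description in Proposition \ref{prop:base}, the pair $(X,D)$ is purely log terminal.

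Run the log minimal model program for $(X,D)$, see \cite[Chapters 3--5]{KM}. It ends with a purely log terminal pair $(X',D')$ such that $K_{X'}+D'$ is nef and $(K_{X'}+D')^2=\vol(K_X+D)$. No component of $D$ is contracted, since at each step $(K+D)\cdot D_i\geq2g_i-2\geq0$ by adjunction. The reduced boundary of a purely log terminal pair is normal \cite[Proposition 5.51]{KM}. So $D'$ is a disjoint union of smooth curves of genera $g_i$. The surface $X'$ has quotient singularities, $b_1(X')=b_3(X')=0$ and $b_2(X')\leq k+1$.

The logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Meg,Langer} says that for such a pair, with $K_{X'}+D'$ nef,
$$
 (K_{X'}+D')^2\leq3\Big(e(X'-D')-\sum_{x\in X'-D'}\Big(1-\frac1{r_x}\Big)\Big),
$$
where $r_x$ is the order of the local fundamental group at $x$. The lemma follows, because $e(X'-D')\leq k+3+\sum(2g_i-2)$.
\end{proof}

From now on we identify the isotropy curves with their proper transforms in $Y$.

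\subsection{One prime}

\begin{proof}[Proof of Theorem \ref{thm:S}(1)]
Suppose that $k\leq t+t/200$. Fix $t/2$ exponents with $c(p^i)=4$ and $t/2$ with $c(p^i)=8$. An exponent of the first kind provides a curve of genus $1$ or $2$. An exponent of the second kind provides either a curve of genus $4$ or at least two curves. By (\ref{eqn:count}), the latter happens for at most $k+1-t\leq t/200+1$ exponents.

So, with $u=\lceil2t/5\rceil$, we can select $u$ curves of genus $1$ or $2$ and $u$ curves of genus $4$, all belonging to $p$. For their sum, Lemma \ref{lem:BMY} gives
$$
 V\leq3(k+3)+24u\leq32u .
$$
Since $u\geq4\cdot10^{19}>10^{12}\cdot32^5$, Proposition \ref{prop:pg} gives $p_g\geq t/250$. By (\ref{eqn:count}) we have $\rho(X)\geq t$. Then (\ref{eqn:pg}) gives $k+1\geq t+t/125$, which is a contradiction.
\end{proof}

\subsection{Many primes}

\begin{proof}[Proof of Theorem \ref{thm:S}(2)]
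Suppose that $k\leq nt/200$. Put $G=2^n$, so that $G\geq2^{66}$ and $t\geq G^6$. For each prime $p_j$ fix $t$ exponents as in the statement, and consider only the curves belonging to these. For each prime their genera add up to at most $Gt$. As $3(k+3)\leq Gt$, Lemma \ref{lem:BMY} gives
\begin{equation}\label{eqn:V}
 \vol(K_Y+D)\leq7Gt
\end{equation}
for every reduced sum $D$ of such curves belonging to one prime.

\medskip
\noindent{\bf Step 1.} \emph{We have $p_g\geq t/300$.}

Each of the $t/2$ exponents with $c(p_0^i)=4$ provides a curve of genus $1$ or $2$. Each of the $t/2$ exponents with $c(p_0^i)=2G$ provides either a curve of genus at least $4$, or at least $G/3$ curves. By (\ref{eqn:count}), the latter happens for at most $3(k+1)/G\leq t/10$ exponents. So we can select $u=\lceil t/3\rceil$ curves of each of the two kinds required in Proposition \ref{prop:pg}. By (\ref{eqn:V}) we may take $\Lambda=21G$. Since
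$$
 u\geq \tfrac13\,2^{66}G^5>10^{12}(21G)^5,
$$
the proposition gives the claim.

\medskip
\noindent{\bf Step 2.} \emph{Curves of small degree on the minimal model.}

As $p_g>0$, the surface $Y$ has a unique minimal model $S$. Fix $j\in\{1,\ldots,n\}$, and let $D$ be the sum of the curves belonging to the chosen powers of $p_j$. Each of them has genus at most $2^j$, and their genera add up to $2^jt$. Apply Lemma \ref{lem:model} to $D$ with $a=0$. The resulting surface has nef canonical class, so it is $S$, whatever the value of $j$.

By (\ref{eqn:V}) we have $\sum\delta_i\leq28Gt$, so at most $t/2$ of the curves have $\delta_i>56G$. Let $\cC_j$ be the set of the images in $S$ of the remaining ones, and put $d=112G$. Every $C\in\cC_j$ satisfies
$$
 K_S\cdot C\leq d,\qquad C^2\geq-d,\qquad 1\leq g(C)\leq2^j .
$$
Moreover, using (\ref{eqn:count}),
\begin{equation}\label{eqn:weight}
 \#\cC_j\leq k+1\leq nt,\qquad\quad \frac t2\leq\sum_{C\in\cC_j}\frac{g(C)}{2^j}\leq t .
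\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{We have $K_S^2>9d^3$ and $e(S)\leq5k+16$.}

Since $p_g\geq2$, the surface $S$ is either elliptic or of general type. Since $Gt/2>nt$, (\ref{eqn:weight}) shows that $\cC_n$ contains a curve $C$ of genus at least $2$. Suppose that $S$ is elliptic, with fiber $F$. The base is $\CP^1$, so the canonical bundle formula \cite[Section V.12]{BPV} gives $K_S\equiv\lambda F$ with $\lambda\geq p_g-1$. The curve $C$ does not lie in a fiber, so $K_S\cdot C\geq p_g-1>d$, which is false.

Hence $S$ is of general type. Noether's inequality and Step 1 give
$$
 K_S^2\geq2p_g-4\geq\frac{G^6}{150}-4>9d^3 .
$$
By Noether's formula and (\ref{eqn:pg}),
$$
 e(S)=12(1+p_g)-K_S^2\leq10p_g+16\leq5k+16 .
$$

\medskip
\noindent{\bf Step 4.} \emph{The count.}

Apply Theorem \ref{thm:small} to $P=K_S$ and $\cC=\cC_1\cup\ldots\cup\cC_n$, and let $h$ be the number that it provides. By (\ref{eqn:weight}),
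$$
 W:=\sum_{j=1}^n\ \sum_{C\in\cC_j}\frac{g(C)}{2^j}\geq\frac{nt}2 .
$$
We now bound $W$ from above. A given curve $C$ occurs only for indices $j$ with $2^j\geq g(C)$, so its total contribution is at most $2$. Hence the exceptions in Theorem \ref{thm:small} contribute at most $10e(S)\leq50k+160$.

The other curves have $h/2<g(C)\leq h$. We split their contribution according to $j$:
\begin{itemize}
\item They do not occur if $2^j\leq h/2$.
\item There are at most $\log_2n+2$ indices with $h/2<2^j\leq nh$. By (\ref{eqn:weight}), each contributes at most $t$.
\item An index with $2^j>nh$ contributes at most $nth/2^j$, again by (\ref{eqn:weight}). These terms add up to at most $2t$.
\end{itemize}
Therefore
$$
 \frac{nt}2\leq W\leq50k+160+t(\log_2n+4).
$$
Since $50k\leq nt/4$, we get $n/4\leq\log_2n+5$. This is false for $n\geq66$, and the proof is complete.
\end{proof}

\end{document}
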